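# A short proof of Ramaré's large sieve inequality for primes and dissociate sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ramaré's large sieve inequality for subsets of the primes and dissociate sets of frequencies, with the constant 9 reduced to 4. The proof uses Bessel's inequality, the value of a Ramanujan sum, and Jensen's inequality. In a separate section we obtain his Chang theorem for primes, for an arbitrary modulus.

## 1. The theorem and its history

Write $e(t)=e^{2\pi it}$ and $\widehat f(x)=\sum_n f(n)e(nx)$. Let $\|t\|$ be the distance from $t$ to $\mathbb Z$. For a finite set $X\subset\mathbb R/\mathbb Z$ and $I\subset X$, put $x_I=\sum_{x\in I}x$. Throughout, $S$ is a finite nonempty set of integers, and $\mathbb E$ denotes the average over $n\in S$.

**Setting.** Let $N\ge z_0\ge2$, $0<\kappa\le1/2$ and $P=\prod_{p<z_0}p$. Assume that
$$
\delta=\min\Bigl\{\Bigl\|x_I-x_J-\frac aq\Bigr\| :\ I\ne J\subset X,\ a\in\mathbb Z,\ q\le N^\kappa,\ (q,P)=1\Bigr\}>0 .
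$$
Let $S$ be a set of primes in $[N^\kappa,N]$, and let $f$ be any complex function supported in $S$.

Ramaré's main result [1, Theorem 1.2], with his factor $c(\kappa)$ written out, is
$$
\sum_{x\in X}|\widehat f(x)|^2\le 9\,|S|\,\|f\|_2^2\,
\log\Bigl(64\log z_0\cdot\frac{N+\delta^{-1}}{\kappa|S|\log N}\Bigr).\tag{1}
$$
We prove the following.

**Theorem 1.** *In the same setting,*
$$
\sum_{x\in X}|\widehat f(x)|^2\le 4\,|S|\,\|f\|_2^2\,
\log\Bigl(\frac{\pi^2P}{\varphi(P)}\cdot\frac{\max(N,\delta^{-1})}{\kappa|S|\log N}\Bigr).
$$

This implies (1) for all values of the parameters. Indeed, the explicit Mertens bound [8, (3.30)] gives
$$
\prod_{p\le y}\frac p{p-1}<e^\gamma\log y\,\Bigl(1+\frac1{\log^2y}\Bigr)<6\log y\qquad(y\ge2),\tag{2}
$$
and $6\pi^2<64$. The proof of Theorem 1 itself does not use (2).

**Previous proofs.** In finite abelian groups, such inequalities go back to Rudin [9] and Chang [3]. For the primes, the only proof I know is that of [1]. It has two stages.

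1. An exponential moment is bounded by expanding a Riesz product. The interval is majorised by a Beurling–Selberg function, the primes are majorised by the enveloping sieve of [2], and each term is evaluated by Poisson summation.
2. This moment bound is turned into a tail bound, and then into $L^p$ bounds using Stirling's formula and a numerical check. Duality, two applications of Hölder's inequality and a choice of $p$ finish the proof.

Sanders [5, §4] has a version of the second stage relative to a general measure, and Lee [4] has a short entropy argument for $f\ge0$. Neither supplies the first stage for the primes.

**What is new.** A Riesz product is the squared modulus of a polynomial whose frequencies are the subset sums $x_I$. The hypothesis on $\delta$ makes the points $x_I+a/q$, for $q<N^{\kappa/2}$ coprime to $P$, well spaced. So the first stage reduces to the most elementary large sieve inequality, applied once to these points. No extremal function, enveloping sieve construction or Poisson summation is needed.

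The second stage reduces, for arbitrary complex $f$, to the convexity of $\cosh\sqrt v$. No tail bounds, $L^p$ norms or numerical checks are needed.

The individual tools are classical. Lemma 1 is a weak form of the large sieve (see [6]). Gaining a logarithm from Ramanujan sums, as in Lemma 2, is an idea of Bombieri and Davenport [7], and is the Fourier counterpart of Selberg's sieve. The inequality in (5) is the usual starting point for Rudin's inequality [10, Lemma 4.33]. All three are proved below.

## 2. Proof of Theorem 1

**Lemma 1.** *Let $M\ge1$, and let $(y_j)$ be finitely many points with $\|y_i-y_j\|\ge1/M$ for $i\ne j$. Then, for all complex $b_j$,*
$$
\sum_{1\le n\le M}\Bigl|\sum_jb_je(ny_j)\Bigr|^2\le\frac{\pi^2}4M\sum_j|b_j|^2 .
$$

*Proof.* Choose an integer $n_0$ with $|n-n_0|\le M/2$ for all integers $1\le n\le M$. The open arcs of length $1/M$ centred at the $y_j$ are disjoint. Let $\Phi$ equal $b_je(n_0y_j)$ on the $j$-th arc and $0$ elsewhere. Then
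$$
\int_0^1\Phi(t)e((n-n_0)t)\,dt=\gamma_n\sum_jb_je(ny_j),
$$
where, for $1\le n\le M$,
$$
\gamma_n=\int_{-1/(2M)}^{1/(2M)}\cos(2\pi(n-n_0)t)\,dt\ge\int_{-1/(2M)}^{1/(2M)}\cos(\pi Mt)\,dt=\frac2{\pi M}.
$$
Since $\int_0^1|\Phi|^2=M^{-1}\sum|b_j|^2$, Bessel's inequality gives the claim. ∎

**Lemma 2.** *Let $M\ge z>1$, and let $P$ be any positive integer. Suppose that $S\subset[1,M]$ and that no element of $S$ has a prime factor below $\sqrt z$. Suppose also that*
$$
\|y_i-y_j-a/q\|\ge1/M\tag{3}
$$
*for all $i\ne j$, all $a\in\mathbb Z$, and all squarefree $q\le z$ coprime to $P$. Then*
$$
\sum_{n\in S}\Bigl|\sum_jb_je(ny_j)\Bigr|^2\le H\sum_j|b_j|^2,
\qquad H=\frac{\pi^2}2\,\frac P{\varphi(P)}\,\frac M{\log z}.
$$

*Proof.* Let $q$ run over the squarefree integers below $\sqrt z$ that are coprime to $P$, and let $a$ run over the reduced residues mod $q$. Put $G=\sum_q1/\varphi(q)$. Every $n\in S$ is coprime to $q$, so the Ramanujan sum $\sum_ae(na/q)$ equals $\mu(q)$. Hence, for $n\in S$,
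$$
G\sum_jb_je(ny_j)=\sum_{j,q,a}\frac{\mu(q)b_j}{\varphi(q)}\,e\Bigl(n\Bigl(y_j+\frac aq\Bigr)\Bigr).\tag{4}
$$
Any two frequencies on the right are at least $1/M$ apart. For different $j$ this follows from (3), applied with denominator $\operatorname{lcm}(q,q')$. For equal $j$ their distance is at least $1/(qq')\ge1/M$.

The squared moduli of the coefficients in (4) sum to $G\sum|b_j|^2$. Lemma 1 therefore gives the claim with $\pi^2M/(4G)$ in place of $H$.

Finally, $1/\varphi(q)$ is the sum of $1/m$ over the $m$ having the same prime factors as $q$. Likewise, $P/\varphi(P)$ is the sum of $1/m$ over the $m$ whose prime factors all divide $P$. Thus
$$
\frac P{\varphi(P)}\,G\ge\sum_{m<\sqrt z}\frac1m\ge\frac12\log z.\qquad∎
$$

**Lemma 3.** *Suppose that, for all complex $b_I$,*
$$
\sum_{n\in S}\Bigl|\sum_{I\subset X}b_Ie(nx_I)\Bigr|^2\le H\sum_{I\subset X}|b_I|^2 .
$$
*Then every $f$ supported in $S$ satisfies*
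$$
\sum_{x\in X}|\widehat f(x)|^2\le4|S|\,\|f\|_2^2\log(2H/|S|).
$$

*Proof.* Let $g(n)=\sum_xc_xe(nx)$ with $\sum|c_x|^2=1$, and put $u=\operatorname{Re}g$. Write $c_x=r_x\omega_x$ with $r_x\ge0$ and $|\omega_x|=1$. For real $s$ and $|\zeta|=1$, convexity of the exponential gives
$$
e^{s\operatorname{Re}\zeta}\le\cosh s+(\operatorname{Re}\zeta)\sinh s=\Bigl|\cosh\frac s2+\zeta\sinh\frac s2\Bigr|^2.\tag{5}
$$
So, for real $t$,
$$
e^{tu(n)}\le\Bigl|\prod_{x\in X}\Bigl(\cosh\frac{tr_x}2+\omega_xe(nx)\sinh\frac{tr_x}2\Bigr)\Bigr|^2 .
$$
The product expands as $\sum_Ib_Ie(nx_I)$, where
$$
\sum_I|b_I|^2=\prod_x\cosh(tr_x)\le\prod_xe^{t^2r_x^2/2}=e^{t^2/2}.
$$
The hypothesis, used for $t$ and $-t$, gives $\mathbb E\cosh(tu)\le(H/|S|)e^{t^2/2}$.

Take $t=(\mathbb Eu^2)^{1/2}$. The function $\cosh\sqrt v=\sum_kv^k/(2k)!$ is convex for $v\ge0$, so Jensen's inequality gives
$$
\tfrac12e^{t^2}\le\cosh\sqrt{\mathbb E(tu)^2}\le\mathbb E\cosh(tu)\le\frac H{|S|}e^{t^2/2}.
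$$
Thus $\mathbb E(\operatorname{Re}g)^2=t^2\le2\log(2H/|S|)$. Replacing $c_x$ by $-ic_x$ gives the same bound for $\operatorname{Im}g$. By Cauchy–Schwarz,
$$
\Bigl|\sum_xc_x\widehat f(x)\Bigr|^2=\Bigl|\sum_{n\in S}f(n)g(n)\Bigr|^2\le4|S|\,\|f\|_2^2\log\frac{2H}{|S|}.
$$
Now take the supremum over unit vectors $(c_x)$. ∎

**Proof of Theorem 1.** Apply Lemma 2 to the points $(x_I)_{I\subset X}$, with $z=N^\kappa$ and $M=\max(N,\delta^{-1})$. Then apply Lemma 3. ∎

**Intervals and other exponents.** Let $S$ be any set of integers in $[1,N]$, and suppose only that the $x_I$ are $\delta_\star$-spaced. Lemmas 1 and 3 give
$$
\sum_{x\in X}|\widehat f(x)|^2\le4|S|\,\|f\|_2^2\log\frac{\pi^2\max(N,\delta_\star^{-1})}{2|S|},
$$
which sharpens [1, Theorem 1.1]. The versions with an exponent $\ell\ge1$ in [1], for intervals and for primes, follow from
$$
\Bigl(\sum_x|\widehat f(x)|^{\ell+1}\Bigr)^2\le\sum_x|\widehat f(x)|^2\sum_x|\widehat f(x)|^{2\ell}.
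$$

## 3. Chang's theorem for primes

This section is not needed for (1). It treats the application made in [1, Theorem 1.4].

That application is deduced in [1] from Corollary 1.3 there. The proof of the corollary uses the bound $\delta\ge1/U$ for points $u/U$, and this bound can fail. If $qu\equiv1\pmod U$ with $2\le q\le N^{1/4}$, then $u/U$ is at distance $1/(qU)$ from a fraction with denominator $q$. We therefore argue directly from Lemma 2, leaving the offending primes out of the sieve, in the spirit of the "unsieving" in [2].

The *span* of a list of group elements is the set of its linear combinations with coefficients $0,\pm1$.

**Theorem 2.** *Let $N\ge2$ and $A\ge1$, and let $U$ be any positive integer. Let $S$ be a set of primes in $[N^{1/4},N]$, and put*
$$
\Lambda=\log\frac{8\max(N,U)}{|S|\log N},\qquad
\mathcal C=\bigl\{u\in\mathbb Z/U\mathbb Z:\ |\mathbb E\,e(nu/U)|\ge1/A\bigr\}.
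$$
*Then $\mathcal C$ lies in the span of a list of at most $22A^2\Lambda$ elements.*

We use (2), the Chebyshev bound $\prod_{p\le m}p\le4^m$, and the bound $\pi(N)<1.26N/\log N$ from [8, (3.6)]. With $K=N/(|S|\log N)$, the last gives $\Lambda\ge\log(8K)>1.8$.

*Proof.* Put $L=A^2\Lambda$ and $W=\prod_{p\le L}p$. Choose a maximal set $X\subset\{u/U:u\in\mathcal C\}$ such that
$$
\|x_I-x_J-a/W\|\ge1/U\qquad(I\ne J\subset X,\ a\in\mathbb Z).\tag{6}
$$

*Step 1: $\mathcal C$ lies in the span of at most $|X|+4L$ elements.* By maximality, each $u\in\mathcal C$ is a signed sum of the elements $Ux$ ($x\in X$), plus a residue $v$ equal to $\lfloor aU/W\rfloor$ or $\lceil aU/W\rceil$ for some $0\le a<W$.

Let $B=2\lfloor L\rfloor$, so that $W\le2^B$, and write $a=\sum_{0\le j<B}a_j2^j$ in binary. Then $v-\sum_ja_j\lfloor2^jU/W\rfloor$ is an integer in $[0,B]$, and $B<2^B$. So $v$ lies in the span of the $2B$ elements $2^j$ and $\lfloor2^jU/W\rfloor$ with $0\le j<B$.

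It remains to show that $|X|\le18L$. Suppose not, and shrink $X$ to a size $d$ with $18L<d\le19L$.

*Step 2: sieving the sums of $k$ elements.* Put $z=\sqrt N$ and $M=2\max(N,U)$. Fix $1\le k\le d$ and let $m=d^{2k}$.

For distinct $k$-element sets $I,J\subset X$, at most one point $a/q$ with $q\le z$ squarefree is at distance less than $1/M$ from $x_I-x_J$, because such points are $2/M$-spaced. If there is one, then by (6) its reduced denominator does not divide $W$, and so has a prime factor above $L$. Select one such prime. Let $P_k$ be the product of the distinct selected primes, of which there are at most $m$. The points $(x_I)_{|I|=k}$ then satisfy (3) with $P=P_k$.

The selected primes above $m$ contribute at most $\prod_{m<j\le2m}j/(j-1)=2$ to $P_k/\varphi(P_k)$. Also
$$
W/\varphi(W)\ge\sum_{j\le L}1/j\ge\max(1,\log L)\ge\tfrac14\log d.
$$
Hence (2) gives
$$
\frac{P_k}{\varphi(P_k)}\le2\cdot\frac{6\log m}{W/\varphi(W)}\le96k .
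$$
Since $M/(|S|\log N)=e^\Lambda/4$ and $24\pi^2<240$, Lemma 2 yields
$$
\mathbb E\Bigl|\sum_{|I|=k}b_Ie(nx_I)\Bigr|^2\le h_k\sum_{|I|=k}|b_I|^2,\qquad h_k=240ke^\Lambda.\tag{7}
$$
For $k=0$ this holds with $h_0=1$.

*Step 3: Jensen's inequality.* Choose $|\omega_x|=1$ with $\omega_x\mathbb E\,e(nx)\ge1/A$, and put
$$
r=\frac1{4A},\qquad F(n)=\prod_{x\in X}\bigl(1+r\omega_xe(nx)\bigr).
$$
Expand $F$ and group its terms according to $|I|=k$. Cauchy–Schwarz and (7) give
$$
\mathbb E|F|^2\le\Bigl(\sum_{k=0}^d2^{-k}h_k\Bigr)\sum_{k=0}^d2^k\binom dkr^{2k}\le481\,e^{\Lambda+2dr^2}.
$$
On the other hand, $\log|1+w|\ge\operatorname{Re}w-|w|^2$ for $|w|\le1/2$. Therefore
$$
\log\mathbb E|F|^2\ge\mathbb E\log|F|^2\ge2d(r/A-r^2).
$$
Together these give $d/(4A^2)\le\Lambda+\log481<4.5\Lambda$. So $d<18L$, a contradiction. ∎

**Recovering [1, Theorem 1.4].** There $U=U_1U_2$ is a product of two distinct primes in $[N^{1/4},N^{3/4}]$. The assertion is that $\mathcal C$, reduced modulo each $U_i$, lies in the span of a set of at most $30A^2e^{U/N}\log(8K)$ elements. This follows by reducing our list modulo $U_i$, since
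$$
\Lambda\le\log(8K)+U/N\le e^{U/N}\log(8K).
$$

Repeated entries can be removed at no cost. Build a set $E$ by reading the list, and for each entry $a$ adjoin the first of $a,2a,4a,\dots$ not yet in $E$, if there is one. To add $a$ to an earlier signed sum, raise the coefficient of $a$ by 1. Whenever a coefficient reaches 2, reset it to 0 and carry 1 to the double of that element. Each carry uses up a coefficient 1, so the process stops, and it never passes the new element. Subtracting $a$ is symmetric. Thus the span of $E$ contains the span of the list.

**Scope.** We have proved Theorems 1.1, 1.2 and 1.4 of [1], each in a stronger form. We neither use nor claim Corollary 1.3 of [1] or the separate statement about squares, Theorem 1.5.
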